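\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\db}{\bar{\partial}}

\begin{document}

\title{{\bf Travelling Solitary Waves in Chiral Ferromagnets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the planar Landau--Lifshitz equation with Dzyaloshinskii--Moriya interaction,
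\[
\partial_t m = m \times \cE'(m), \qquad \cE(m) = \int_{\R^2} \Big( \tfrac12 |\nabla m|^2 - 2\kappa\, m_\perp \cdot \nabla m_3 + V(m_3) \Big) \dd x ,
\]
has solitary waves that travel without any driving force. Such waves have so far been known only from numerical computations. We obtain them by minimizing the energy at fixed momentum among maps of degree zero. For an explicit range of $\kappa$, minimizers exist at every large momentum, and at every ratio of energy to momentum below the least phase velocity of spin waves. For small $\kappa$, they exist at every momentum above a threshold and at none below it. Their speed is nonzero, except possibly for countably many values of the energy.

We also show that the minimizers form an orbitally stable set, that they decay exponentially, and that at large momentum they consist of a skyrmion and a shrinking antiskyrmion.
\end{abstract}

\section{Introduction}

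The subject of this paper is the Landau--Lifshitz equation of a chiral ferromagnet,
\begin{equation} \label{eq-LL}
\partial_t m = m \times F(m) \quad \mbox{on $\R^2$}, \qquad F(m) = -\Delta m - 2\kappa\, (\nabla m_3, -\dv m_\perp) + V'(m_3)\, e .
\end{equation}
The unknown $m = (m_\perp, m_3)$ is a unit vector field that tends to $e = (0,0,1)$ at infinity. The number $\kappa > 0$ is the strength of the Dzyaloshinskii--Moriya interaction, and
\begin{equation} \label{def-V}
V(m_3) = h(1-m_3) + \frac{1-h}{2}(1-m_3^2) = \frac12 |m_\perp|^2 + \frac h2 (1-m_3)^2, \qquad h \geq 0,
\end{equation}
accounts for an applied field and a uniaxial anisotropy. The case $h=1$ is a pure applied field and $h=0$ is a pure easy axis. In these units spin waves have frequency $1+|k|^2$, so that their least phase velocity is $2$. We use the interfacial form of the interaction; the bulk form is obtained by turning $m_\perp$ through a right angle.

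Equation (\ref{eq-LL}) conserves the energy $\cE = \cX + \cD + \cU$, where
\begin{equation}
\cX(m) = \frac12 \int |\nabla m|^2, \qquad \cD(m) = -2\kappa \int m_\perp \cdot \nabla m_3, \qquad \cU(m) = \int V(m_3).
\end{equation}
It also conserves the degree and the momentum in the $x_1$-direction \cite{PT},
\begin{equation} \label{def-QP}
\cQ(m) = \frac{1}{4\pi} \int q(m), \qquad \cP(m) = -\int x_2\, q(m), \qquad q(m) = m \cdot (\partial_1 m \times \partial_2 m).
\end{equation}
What is known about its solitons falls under three headings.
\begin{itemize}
\item {\bf Static Skyrmions:} Melcher \cite{Melcher} proved that $\cE$ has a minimizer of degree $-1$ when $h=1$ and $\kappa < 1$; see \cite{BMS} for $h = 0$. Uniqueness and symmetry of these {\em skyrmions} have recently been established in \cite{DMSS, Li}. An electric current sets a skyrmion in motion \cite{DM, LM}. Without a driving force, however, a soliton of nonzero degree cannot travel rigidly \cite{PT}.
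\item {\bf Moving Solitons:} There is no such obstruction in degree zero. Komineas and Papanicolaou \cite{KP} computed freely travelling solutions that issue from a static skyrmionium. Sisodia, Muduli, Papanicolaou and Komineas \cite{SMPK} computed travelling ``droplets'' made of a skyrmion part and an antiskyrmion part, whose analogues in the isotropic ferromagnet go back to Cooper \cite{Cooper}. To our knowledge, no existence proof for a travelling solitary wave of (\ref{eq-LL}) has been given for any $\kappa > 0$.
\item {\bf Non-Chiral Models:} Travelling waves have been constructed for the easy-plane ferromagnet by Lin and Wei \cite{LW} and by Juneman, Li and Wei \cite{JLW}. For the related Gross--Pitaevskii equation they can be found by minimizing the energy at fixed momentum \cite{BGS, CM}.
\end{itemize}

Our aim is to prove that freely travelling solitary waves of (\ref{eq-LL}) exist. A function $m(x_1 - vt, x_2)$ solves (\ref{eq-LL}) if and only if
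\begin{equation} \label{eq-TW}
F(m) - (F(m) \cdot m)\, m = v\, m \times \partial_1 m ,
\end{equation}
and this is the Euler--Lagrange equation of the problem
\begin{equation} \label{pr-intro}
\cE(m) = \min ! \quad \mbox{subject to} \quad \cQ(m) = 0, \quad \cP(m) = p .
\end{equation}
We call the minimizers {\em moving ground states}. Throughout the paper we assume that
\begin{equation} \tag{H}
0 < \kappa \leq \tfrac13 \qquad \mbox{or} \qquad 0 < \kappa^2 < \min\{h,1\}.
\end{equation}
For $h=1$ this is the whole range $\kappa < 1$ of \cite{Melcher}.

Two obstacles stand in the way of solving (\ref{pr-intro}) by concentration-compactness \cite{Lions}. First, the problem is energy-critical. A skyrmion together with a point-like bubble of degree $+1$ can carry any momentum, at an energy $E_\infty$ that does not depend on $p$. We show that the infimum is strictly below $E_\infty$ for every $p$. Second, the reflection $x_2 \mapsto -x_2$ does not preserve $\cD$. For the Gross--Pitaevskii equation this reflection gives concavity of the least energy in $p$, and we have to do without it. Our substitute is an inequality, proved line by line, which controls the chiral term by the transverse exchange energy whenever $\cE \leq 2\cP$.

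The paper is arranged as follows.
\begin{itemize}
\item Sect.~\ref{sec-ex} contains the existence result, Theorem \ref{th-ex}.
\item In Sect.~\ref{sec-stab} we deduce orbital stability; see Theorem \ref{th-stab}.
\item Sect.~\ref{sec-prop} treats decay and the shape at large momentum; see Theorem \ref{th-prop}.
\item Sect.~\ref{sec-out} lists what remains open.
\item App.~A--C supply the proofs of the technical lemmas.
\end{itemize}

\subsection*{Notation}

Integrals without a domain are over $\R^2$, and $\|\cdot\|_r$ is the $L^r$-norm. We put $\Pi(u) = u/|u|$ and
\[
\cM = \{ m : \R^2 \to \Sp \; : \; m - e \in H^1(\R^2) \}, \qquad \cM_0 = \{ m \in \cM : \cQ(m) = 0 \},
\]
with the $H^1$-distance. Smooth maps that equal $e$ outside a compact set are dense in $\cM$ \cite{SU, Melcher}. Hence $\cQ$ is integer-valued and
\begin{equation} \label{eq-degree}
\int f(m)\, q(m) = \cQ(m) \int_{\Sp} f \qquad \mbox{for continuous $f$.}
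\end{equation}
We often use that $|q| \leq |\partial_1 m| |\partial_2 m| \leq \frac12 |\nabla m|^2$ and $|\partial_j m_3| \leq |m_\perp| |\partial_j m|$. The parts of $\cX$ and $\cD$ that contain $\partial_2$ are
\[
\cY(m) = \frac12 \int |\partial_2 m|^2, \qquad \cD_2(m) = -2\kappa \int m_2\, \partial_2 m_3 .
\]
Finally, $z = x_1 + i x_2$, $\partial = \frac12(\partial_1 - i\partial_2)$ and $\db = \frac12(\partial_1 + i \partial_2)$. The stereographic coordinate of $m$ is $w = (m_1 + i m_2)/(1+m_3)$. Constants $c, C$ may depend on $\kappa$ and $h$ unless we say otherwise.

\section{Existence of Moving Ground States}
\label{sec-ex}

The formula for $\cP$ in (\ref{def-QP}) need not converge on $\cM_0$. We therefore define
\begin{equation} \label{def-P}
\cP(m) := \int_{\R} a_m(y) \dd y, \qquad a_m(y) := \int_{\{x_2 < y\}} q(m) \dd x, \qquad m \in \cM_0 .
\end{equation}
This makes sense by Lemma \ref{lem-P} below, and it agrees with (\ref{def-QP}) when $x_2\, q(m)$ is integrable. The problem to be solved is
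\begin{equation} \label{def-E}
E(p) := \inf \{ \cE(m) : m \in \cM_0, \; \cP(m) = p \}.
\end{equation}
We also introduce
\begin{equation}
\sigma := \inf \{ \cE(m) : m \in \cM, \; \cQ(m) = -1 \}, \qquad E_\infty := \sigma + 4\pi ,
\end{equation}
and the set of momenta
\begin{equation}
S := \Big\{ p > 0 : \frac{E(s)}{s} > \frac{E(p)}{p} \mbox{ for all } 0 < s < p \Big\}.
\end{equation}

\begin{theorem} \label{th-ex}
Assume {\rm (H)}. Then the following holds.
\begin{enumerate}
\item[i)] Let $p \in S$. Every sequence $(m_n)$ in $\cM_0$ with $\cP(m_n) \to p$ and $\cE(m_n) \to E(p)$ has a subsequence that converges in $\cM$, after translations, to a minimizer of (\ref{def-E}). Every minimizer solves (\ref{eq-TW}) with a speed
\begin{equation} \label{ineq-v}
0 \leq v \leq E(p)/p < 2 .
\end{equation}
\item[ii)] The set $S$ contains all sufficiently large $p$. Moreover, for every $c \in (0,2)$ there is $p \in S$ with $E(p) = cp$.
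\item[iii)] There is an absolute constant $\kappa_0 > 0$ with the following property. If $\kappa \leq \kappa_0$, then $S = (p_*, \infty)$ for some $p_* > 0$, and (\ref{def-E}) has no minimizer for $0 < p < p_*$.
\item[iv)] There is a countable set $Z \subset \R$ such that $v > 0$ in i) whenever $E(p) \notin Z$. The set $E(S)$ contains a nonempty interval $(E_1, E_\infty)$. Thus all but countably many numbers in this interval are energies of solitary waves of nonzero speed.
\end{enumerate}
\end{theorem}

\medskip
\noindent
{\bf Remarks.} 1) In the situation of iii), one can take $E_1 = 2p_*$.

2) We have $p \to \infty$ as $E(p) \to E_\infty$. By (\ref{ineq-v}), there are therefore solitary waves of arbitrarily small positive speed.

3) The problem is invariant under simultaneous rotations of $x$ and $m_\perp$, so the waves exist in every direction.

\subsection{Preparing the Minimization}

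We begin with the momentum. For $m \in \cM$, let
\[
\varepsilon_m(y) := \frac12 \int_\R \big( |\partial_1 m|^2 + |m_\perp|^2 \big)(x_1,y) \dd x_1, \qquad \mbox{so that} \qquad \int_\R \varepsilon_m \dd y \leq \cX(m) + \cU(m).
\]

\begin{lemma} \label{lem-P}
For $m \in \cM$ and almost every $y$, we have
\begin{equation} \label{ineq-dist}
\dist ( a_m(y), 4\pi \Z ) \leq \pi\, \varepsilon_m(y).
\end{equation}
In particular, $a_m \in L^1(-\infty,0)$ and $a_m - 4\pi \cQ(m) \in L^1(0,\infty)$. The functional $\cP$ is continuous on $\cM_0$. If $m \in \cM_0$, $\xi \in H^1$, $\|\xi\|_\infty \leq \frac12$ and $m^s = \Pi(m + s\xi)$, then
\begin{equation} \label{eq-dP}
\cP(m^1) - \cP(m) = \int_0^1 \int \partial_s m^s \cdot (m^s \times \partial_1 m^s) \dd x \dd s .
\end{equation}
\end{lemma}

The proof is in App.~A. By (\ref{def-P}), the momentum is translation invariant, and $m(x_1/\alpha, x_2/\beta)$ has momentum $\beta \cP(m)$ for $\alpha, \beta > 0$. Rotating $x$ and $m_\perp$ by the same angle preserves $\cE$, and the rotation by $\pi$ reverses $\cP$. The rotated maps thus attain every momentum between $-|\cP(m)|$ and $|\cP(m)|$. Consequently,
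\begin{equation} \label{eq-mono}
\mbox{$E$ is even, and it is nondecreasing on $[0,\infty)$.}
\end{equation}

Next we bound the energy from below. We use a Bogomol'nyi decomposition of the kind introduced in \cite{Melcher, DM, BRS}. Let $e_1, e_2$ be the first two unit vectors in $\R^3$, and put
\[
T_j(m) := m_j (m - e) - (1-m_3) e_j, \qquad B(m) := \partial_1 m + m \times \partial_2 m + \kappa\, T_1(m).
\]
Then $T_1 \cdot m = 0$, $|T_1| = 1 - m_3$ and $T_1 \times m = T_2$. Expanding the square gives
\[
\tfrac12 |B|^2 = \tfrac12 |\nabla m|^2 - q + \kappa \big[ (m_3 - 1) \dv m_\perp - m_\perp \cdot \nabla m_3 \big] + \tfrac{\kappa^2}{2} (1-m_3)^2 .
\]
The term with the bracket integrates to $\cD$. Hence
\begin{equation} \label{eq-Bog}
\cE(m) = 4\pi \cQ(m) + \int \Big( \tfrac12 |B(m)|^2 + W(m_3) \Big), \qquad W(t) := V(t) - \tfrac{\kappa^2}{2}(1-t)^2 .
\end{equation}
In the coordinate $w$, the operation $m \times$ is multiplication by $i$, and $T_1$ is the vector field $w^2$. So the integrand in (\ref{eq-Bog}) equals $G(w, \db w)$, where
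\begin{equation} \label{def-G}
G(w,\zeta) := \frac{2\,|2\zeta + \kappa w^2|^2}{(1+|w|^2)^2} + W \Big( \frac{1-|w|^2}{1+|w|^2} \Big).
\end{equation}

\begin{lemma} \label{lem-low}
There is $c_1 > 0$, which can be taken to be $1/5$ if $\kappa \leq 1/3$, such that all $m \in \cM$ satisfy
\begin{equation} \label{ineq-coer}
\cE \geq c_1 (\cX + \cU), \qquad \|m - e\|_2^2 \leq (2 + \cX/\pi)\, \cU .
\end{equation}
If $\cE(m) \leq 8\pi$, then also
\begin{equation} \label{ineq-top}
\cE(m) \geq 4\pi \cQ(m) + c_1 \cU(m).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-low}]
We have $\|m_\perp\|_2^2 \leq 2\cU$. Sobolev's inequality in $W^{1,1}(\R^2)$ gives
\begin{equation} \label{ineq-Sob}
\|1 - m_3\|_2^2 \leq \frac{1}{4\pi} \|\nabla m_3\|_1^2 \leq \frac{1}{\pi} \cX \cU ,
\end{equation}
and the second bound in (\ref{ineq-coer}) follows.

Let $\kappa \leq 1/3$. From $|\cD| \leq 4\kappa \sqrt{\cX \cU}$ we get $\cE \geq \frac13 (\cX + \cU)$ and $\cE \geq \frac59 \cX$. If $\cE \leq 8\pi$, then $\kappa^2 \cX / 2\pi \leq 4/5$. So $\int W \geq \cU/5$ by (\ref{ineq-Sob}), and (\ref{eq-Bog}) yields (\ref{ineq-top}).

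Let $\kappa^2 < h_1 := \min\{h,1\}$. We write $\cD$ as the integral of the bracket term above and use $\|\dv m_\perp\|_2 \leq \|\nabla m_\perp\|_2$ and $V \geq \frac{h_1}{2} |m-e|^2$. This gives
\[
|\cD| \leq \kappa \|m-e\|_2 \|\nabla m\|_2 \leq \kappa\, h_1^{-1/2} (\cX + \cU).
\]
Also $W \geq (1 - \kappa^2/h) V$, which implies (\ref{ineq-top}).
\end{proof}

Let $(m_n)$ be bounded in $\cM$. By Lions' lemma \cite{Lions}, one of two cases occurs along a subsequence. Either $(m_n)$ {\em vanishes}, meaning that $\|m_n - e\|_4 \to 0$, or suitable translates converge weakly to some $m \not\equiv e$. In the first case $\cD(m_n) \to 0$, because $|\cD| \leq 2\kappa \|m_\perp\|_4^2 \|\nabla m\|_2$. The second case is described by the next lemma, which is proved in App.~B.

\begin{lemma} \label{lem-split}
Let $m_n \in \cM$ have degree $k$, and suppose that $m_n - e \rightharpoonup m - e$ weakly in $H^1$. Along a subsequence, there are maps $r_n \in \cM$ of a fixed degree $k'$, and finitely many (possibly no) nonzero integers $d_j$, such that
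\begin{equation} \label{eq-split}
k = \cQ(m) + k' + \sum_j d_j, \qquad \liminf_{n \to \infty} \big( \cE(m_n) - \cE(r_n) \big) \geq \cE(m) + 4\pi \sum_j |d_j| .
\end{equation}
If there are no $d_j$ and $\cQ(m) = k' = 0$, then $\cP(m_n) - \cP(r_n) \to \cP(m)$. If $\cE(m_n) \to \cE(m)$, then $m_n \to m$ in $\cM$.
\end{lemma}

The following fact is known in large parts of our parameter range \cite{Melcher, BMS, DMSS, Li}. We include the short proof so that all of (H) is covered.

\begin{lemma} \label{lem-sk}
We have $0 < \sigma < 4\pi$. Every minimizing sequence for $\sigma$ has a subsequence that converges, after translations, to a minimizer.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-sk}]
Clearly $\sigma \geq 4\pi c_1$. Take $w = \rho \chi / \bar z$, where $\chi$ is a radial cutoff equal to $1$ near $0$. This map has degree $-1$. As $\rho \to 0$,
\[
\cX = 4\pi + \int \frac{8 |\partial w|^2}{(1+|w|^2)^2} = 4\pi + O(\rho^2), \qquad \cU = O(\rho^2 |\log \rho|), \qquad \cD = -8\pi\kappa \rho + O(\rho^2).
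\]
Hence $\sigma < 4\pi$.

A minimizing sequence cannot vanish, since $\cX \geq 4\pi$ in degree $-1$. So we apply Lemma \ref{lem-split} with $m \not\equiv e$. As $\sigma < 4\pi$, there are no $d_j$, and by (\ref{ineq-top}) neither $\cQ(m)$ nor $k'$ is positive. If $k' = -1$, then $\sigma \geq \cE(m) + \sigma$, which is false. Therefore $\cQ(m) = -1$ and $\cE(m) = \sigma$, and the convergence is strong.
\end{proof}

We now show that $E(p)$ stays below the level $E_\infty$. The idea of lowering the energy by inserting a small bubble is due to Brezis and Coron \cite{BC}. It was used for chiral magnets on bounded domains in \cite{MSS}. Here the bubble has to be placed arbitrarily far from the skyrmion, and (\ref{eq-Bog}) lets us compute the gain exactly to first order.

\begin{lemma} \label{lem-strict}
For every $p$, we have $E(p) < E_\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-strict}]
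Let $n$ be a minimizer for $\sigma$. It solves (\ref{eq-TW}) with $v=0$, so it is real analytic by Lemma \ref{lem-reg}.

We first note that $B(n) \not\equiv 0$. Otherwise (\ref{eq-Bog}) shows that $n$ is a critical point of $\int W(m_3)$, that is, $W'(n_3)\, n_\perp \equiv 0$. Since $W'$ is affine and $W'(1) = -1$, the continuous function $n_3$ would take only finitely many values. It would then equal $1$, which is impossible in degree $-1$. By analyticity, the set where $B(n) \neq 0$ and $n \neq -e$ is open and dense.

Pick a point $z_0$ in this set, with $y_0 := \IM z_0$ as negative as we wish. Let $\Omega$ be a disc around $z_0$, of radius at most $1$, on whose closure $n \neq -e$. Let $w$ be the coordinate of $n$ on $\Omega$. Write $G_w$ and $G_\zeta$ for the real gradients of (\ref{def-G}), evaluated at $(w, \db w)$, and $\langle \cdot, \cdot \rangle$ for the real scalar product on $\mathbb{C}$. Then
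\[
b := G_\zeta(z_0) = \frac{8\,(2 \db w + \kappa w^2)}{(1+|w|^2)^2}(z_0) \neq 0 .
\]
With $\chi \in C_c^\infty(\Omega)$ equal to $1$ near $z_0$, we set
\[
\eta = \frac{b\, \chi}{z - z_0}, \qquad \zeta_0 = \frac{b\, \db \chi}{z-z_0}, \qquad \mbox{so that} \qquad \db \eta = \zeta_0 + \pi b\, \delta_{z_0} .
\]
Let $n_\rho$ have the coordinate $w + \rho \eta$ in $\Omega$ and be equal to $n$ elsewhere. This is a smooth map. In $\Omega$ it takes the value $-e$ exactly once, at $z_0$, and with positive orientation. Hence $\int_\Omega (q(n_\rho) - q(n)) = 4\pi$ and $\cQ(n_\rho) = 0$.

For bounded $\zeta$, the function $G$ and its first two derivatives are bounded uniformly in $w \in \mathbb{C}$. We use Taylor's formula where $|z - z_0| > \rho$ and the boundedness of $G$ where $|z-z_0| \leq \rho$. From (\ref{eq-Bog}) we obtain
\[
\cE(n_\rho) = \sigma + 4\pi + \rho \int_\Omega \big( \langle G_w, \eta \rangle + \langle G_\zeta, \zeta_0 \rangle \big) + O(\rho^2 |\log \rho|).
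\]
Since $n$ is a critical point, $\int ( \langle G_w, \varphi \rangle + \langle G_\zeta, \db \varphi \rangle ) = 0$ for all $\varphi \in C_c^\infty(\Omega)$. The coefficients are smooth, so this identity extends to the distribution $\varphi = \eta$. The integral above therefore equals $-\pi |b|^2$, and
\begin{equation}
\cE(n_\rho) = E_\infty - \pi |b|^2 \rho + O(\rho^2 |\log \rho|) < E_\infty \qquad \mbox{for small $\rho > 0$.}
\end{equation}

It remains to look at the momentum. We have $a_{n_\rho} = a_n$ for $y < y_0 - 1$ and $a_{n_\rho} = a_n + 4\pi$ for $y > y_0 + 1$. In between, $|a_{n_\rho}| \leq \cX(n_\rho) \leq C$. By Lemma \ref{lem-P}, $\cP(n_\rho) = 4\pi |y_0| + O(1)$, uniformly in $z_0$. This can be made larger than $|p|$, and (\ref{eq-mono}) finishes the proof.
\end{proof}

The next two estimates compare a map with spin waves. Both are proved in App.~A.

\begin{lemma} \label{lem-van}
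If a sequence $(m_n)$ in $\cM_0$ vanishes and $\limsup \cE(m_n) < 8\pi$, then
\[
\liminf_{n \to \infty} \big( \cE(m_n) - 2 |\cP(m_n)| \big) \geq 0 .
\]
\end{lemma}

\begin{lemma} \label{lem-aniso}
There are constants $c_0, C_0 > 0$, depending only on $c_1$, such that every $m \in \cM_0$ with $\cE \leq 8\pi$ and $\cE \cY \leq c_0$ satisfies
\begin{equation} \label{ineq-aniso}
\cE - 2 \cP \geq \|m_\perp\|_4^4 + \big( \tfrac13 - C_0 \cE^2 \big) \cY .
\end{equation}
\end{lemma}

We can now describe the function $E$.

\begin{lemma} \label{lem-disp}
The function $E$ is continuous, and $E(p) \leq 2p$ for $p \geq 0$. The number
\[
p_* := \sup \{ p \geq 0 : E(s) = 2s \mbox{ for all } 0 \leq s \leq p \}
\]
is positive and finite. For large $p$, we have $E(p) \geq E_\infty - C/p$, and $E(p)/p$ is strictly decreasing.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem-disp}]
For real $\phi \in C_c^\infty(\R^2)$, define $m$ by $m_1 + i m_2 = \lambda^{-1} \phi(x/\lambda)\, e^{-i x_1}$ and $m_3 > 0$. Its momentum is given by (\ref{eq-slice}) with $k=0$. As $\lambda \to \infty$, we find $\cE \to \|\phi\|_2^2$ and $\cP \to \frac12 \|\phi\|_2^2$. Together with (\ref{eq-mono}), this gives $E(p) \leq 2p$. By Lemma \ref{lem-aniso}, $\cE \geq 2\cP$ whenever $\cE$ is small. Hence $p_* > 0$, and $p_* < \infty$ because $E$ is bounded.

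The dilated map $m(\cdot/\lambda)$ has momentum $\lambda \cP(m)$ and energy
\begin{equation} \label{eq-dil}
\cE(m) + (\lambda - 1)(\cD + 2\cU)(m) + (\lambda-1)^2\, \cU(m).
\end{equation}
So $0 \leq E(\lambda s) - E(s) \leq C(\lambda - 1)$ for $1 \leq \lambda \leq 2$, and $E$ is continuous.

Now let $m \in \cM_0$ satisfy $\cP(m) = p$ and $\cE(m) \leq E_\infty$, with $p$ large. Put $J = \{ y : a_m(y) > 2\pi \}$. Since $|a_m| \leq C$, the bound (\ref{ineq-dist}) gives $p \leq C|J| + C$. Hence there is $y \in J$ with $\|m(\cdot,y) - e\|_{H^1(\R)}^2 \leq C/p$. We cut $m$ along the line $x_2 = y$, as described in App.~A.1, into a lower part $m^-$ and an upper part $m^+$. Then
\[
|4\pi \cQ(m^-) - a_m(y)| \leq C/p, \qquad \cE(m^-) + \cE(m^+) \leq \cE(m) + C/p < 8\pi .
\]
The first bound gives $\cQ(m^-) \geq 1$. The second and (\ref{ineq-top}) give $\cQ(m^-) = 1$, so that $\cQ(m^+) = -1$. Therefore
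\begin{equation} \label{ineq-pair}
\cE(m) + C/p \geq \cE(m^-) + \cE(m^+) \geq 4\pi + c_1 \cU(m^-) + \sigma .
\end{equation}
This proves $E(p) \geq E_\infty - C/p$.

For the same $m$, we use (\ref{eq-dil}) with $\lambda = 1 - p^{-1/2}$. The dilated map has energy at least $E_\infty - C/p$, and so $\cD + 2\cU \leq C p^{-1/2}$. Using (\ref{eq-dil}) once more, along a minimizing sequence, we get
\[
E(\lambda p) \leq E(p) + C p^{-1/2} (\lambda - 1) < \lambda E(p) \qquad \mbox{for $1 < \lambda \leq 1 + p^{-1/2}$}
\]
if $p$ is large. Thus $E(p)/p$ is strictly decreasing for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{th-ex}}

\subsubsection*{Proof of Part i)}

Let $p \in S$. By the definition of $S$ and Lemma \ref{lem-disp},
\begin{equation} \label{ineq-sub}
E(p) < 2p, \qquad E(p) < E(s) + E(p-s) \quad \mbox{for $0 < s < p$.}
\end{equation}
The sequence $(m_n)$ is bounded in $\cM$ by Lemma \ref{lem-low}. Since $E(p) < E_\infty < 8\pi$, Lemma \ref{lem-van} shows that no subsequence vanishes. After translations we may therefore apply Lemma \ref{lem-split}, with $k = 0$ and $m \not\equiv e$.

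Suppose that the integers $\cQ(m), k', d_j$ are not all zero. They add up to zero, so the positive ones have a sum $N \geq 1$. If $N \geq 2$, then (\ref{ineq-top}) and (\ref{eq-split}) give $E(p) \geq 8\pi$. If $N = 1$, then one piece has degree $1$ and energy at least $4\pi$, and another has degree $-1$ and energy at least $\sigma$. In both cases $E(p) \geq E_\infty$, contrary to Lemma \ref{lem-strict}.

Hence there are no $d_j$, and $m, r_n \in \cM_0$. With $s = \cP(m)$, we have $\cP(r_n) \to p - s$. By continuity of $E$,
\[
E(p) \geq \cE(m) + E(p-s), \qquad \cE(m) \geq E(s), \qquad \cE(m) > 0 .
\]
The case $s \leq 0$ contradicts (\ref{eq-mono}), and the case $0 < s < p$ contradicts (\ref{ineq-sub}). So $s \geq p$, and (\ref{eq-mono}) gives $\cE(m) = E(p)$. By Lemma \ref{lem-split}, $m_n \to m$ in $\cM$. In particular, $\cP(m) = p$.

Now let $m$ be any minimizer. By (\ref{eq-dP}), the first variation of $\cP$ in a direction $\xi \in C_c^\infty$ is $\int \xi \cdot (m \times \partial_1 m)$. It is not identically zero, since $\partial_1 m \not\equiv 0$. The multiplier rule gives (\ref{eq-TW}) for some $v \in \R$. Varying $m$ in a direction that changes $\cP$, we obtain
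\[
E(p + \epsilon) \leq E(p) + v \epsilon + o(\epsilon) \qquad \mbox{as $\epsilon \to 0$.}
\]
For $\epsilon > 0$, this and (\ref{eq-mono}) give $v \geq 0$. For $\epsilon < 0$, we have $E(p+\epsilon) > (1 + \epsilon/p) E(p)$ because $p \in S$, and so $v \leq E(p)/p$.

\subsubsection*{Proof of Part ii)}

The function $f(p) = E(p)/p$ is continuous and positive on $(0,\infty)$. It equals $2$ on $(0,p_*]$, is strictly decreasing on some half-line $[s_0,\infty)$, and tends to $0$. Every $p$ with $f(p) < \min_{(0,s_0]} f$ therefore lies in $S$, and this covers all large $p$. For $c \in (0,2)$, the smallest solution of $f(p) = c$ lies in $S$ as well.

\subsubsection*{Proof of Part iii)}

Let $\kappa \leq 1/3$, so that $c_1$, $c_0$ and $C_0$ are absolute. The same will be true of the constants $c, C$ below. We claim that every $m \in \cM_0$ with $\cE \leq \min\{8\pi, 2\cP\}$ satisfies
\begin{equation} \label{ineq-D2}
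|\cD_2| \leq C \kappa \cY, \qquad \cY \geq c \min\{1, 2\cP - \cE\}.
\end{equation}
If $\cE \cY > c_0$, then $\cY \geq c$, and $|\cD_2| \leq C\kappa \sqrt{\cY} \leq C \kappa \cY$. If $\cE \cY \leq c_0$, then (\ref{ineq-aniso}) shows that $\|m_\perp\|_4^4 + (2\cP - \cE) \leq C \cY$. In this case (\ref{ineq-D2}) follows from $|\cD_2| \leq 2\kappa \|m_\perp\|_4^2 \sqrt{2\cY}$.

We choose $\kappa_0 \leq 1/3$ so small that $|\cD_2| \leq \cY$ in (\ref{ineq-D2}). For $\theta > 1$, the stretched map $m(x_1, x_2/\theta)$ has momentum $\theta \cP(m)$ and energy
\begin{equation} \label{ineq-stretch}
\theta \cE - (\theta - 1) \big[ (1 + \theta^{-1}) \cY + \cD_2 \big] \leq \theta \cE - (1 - \theta^{-1}) \cY .
\end{equation}
If $E(s) < 2s$, then $\cY$ stays away from zero along a minimizing sequence for $E(s)$, by (\ref{ineq-D2}). Hence $E(\theta s) < \theta E(s)$ for all $\theta > 1$. By the definition of $p_*$, there are such $s$ arbitrarily close to $p_*$. So $E(p)/p$ is less than $2$ and strictly decreasing on $(p_*,\infty)$, which means that $S = (p_*,\infty)$.

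If a minimizer existed for some $0 < p < p_*$, it would have $\cE = 2\cP$ and $\cY > 0$. Then (\ref{ineq-stretch}) would give $E(\theta p) < 2\theta p$ for all $\theta > 1$, which is false when $\theta p \leq p_*$.

\subsubsection*{Proof of Part iv)}

Let $Z$ be the set of energies of all solutions $m \in \cM$ of (\ref{eq-TW}) with $v = 0$. It is countable by Lemma \ref{lem-count}. By part ii), $S$ contains a half-line $[p_1,\infty)$. The function $E$ is continuous, tends to $E_\infty$, and satisfies $E_1 := E(p_1) < E_\infty$ by Lemma \ref{lem-strict}. Hence $E(S)$ contains $(E_1, E_\infty)$. This completes the proof of Theorem \ref{th-ex}. \hfill $\qed$

\section{Orbital Stability}
\label{sec-stab}

We call a solution $m \in C^0([0,T); \cM_0)$ of (\ref{eq-LL}) {\em admissible} if $\cP(m(t))$ is constant and $\cE(m(t)) \leq \cE(m(0))$. Every solution of degree zero with $m - e \in C^0([0,T); H^3) \cap C^1([0,T); H^1)$ is admissible. Indeed, $F(m) \cdot \partial_t m = 0$, and (\ref{eq-dP}) gives
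\[
\frac{\mathrm{d}}{\mathrm{d} t} \cP(m) = \int (m \times F(m)) \cdot (m \times \partial_1 m) = \int F(m) \cdot \partial_1 m = 0 .
\]
The argument of Cazenave and Lions \cite{CL} turns the compactness in Theorem \ref{th-ex} into stability.

\begin{theorem} \label{th-stab}
Assume {\rm (H)}, let $p \in S$, and let $\mathcal{G}_p$ be the set of minimizers of (\ref{def-E}). For every $\epsilon > 0$ there is $\delta > 0$ such that every admissible solution, on any interval $[0,T)$ with $T \leq \infty$, obeys
\[
\dist_{H^1}(m(0), \mathcal{G}_p) \leq \delta \quad \Longrightarrow \quad \sup_{0 \leq t < T} \dist_{H^1}(m(t), \mathcal{G}_p) \leq \epsilon .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th-stab}]
Otherwise there are admissible solutions $m_n$ and times $t_n$ such that
\[
\dist_{H^1}(m_n(0), \mathcal{G}_p) \to 0, \qquad \dist_{H^1}(m_n(t_n), \mathcal{G}_p) > \epsilon .
\]
The set $\mathcal{G}_p$ is compact up to translations, so $\cP(m_n(0)) \to p$ and $\cE(m_n(0)) \to E(p)$. Thus $\cP(m_n(t_n)) \to p$ and $\limsup \cE(m_n(t_n)) \leq E(p)$. Since $E$ is continuous, $\cE(m_n(t_n)) \to E(p)$. By Theorem \ref{th-ex} i), translates of a subsequence of $m_n(t_n)$ converge to an element of $\mathcal{G}_p$, which is a contradiction.
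\end{proof}

\section{Properties of Moving Ground States}
\label{sec-prop}

\begin{theorem} \label{th-prop}
Assume {\rm (H)}, and let $m$ be a minimizer of (\ref{def-E}) with $p \in S$.
\begin{enumerate}
\item[i)] The map $m$ is real analytic, and $m - e$ decays exponentially together with all its derivatives.
\item[ii)] If $p$ is large, there are maps $m^+$ of degree $-1$ and $m^-$ of degree $+1$, which coincide with $m$ above and below some horizontal line respectively, such that
\[
\| (m - e) - (m^+ - e) - (m^- - e) \|_{H^1}^2 \leq C/p ,
\]
\[
\cE(m^+) \leq \sigma + C/p, \qquad \|m^- - e\|_2^2 \leq C/p, \qquad 4\pi \leq \cX(m^-) \leq 4\pi + C p^{-1/2}.
\]
Every sequence $p \to \infty$ has a subsequence along which translates of $m^+$ converge in $\cM$ to a minimizer for $\sigma$.
\end{enumerate}
\end{theorem}

\medskip
\noindent
{\bf Remark.} Part ii) confirms the skyrmion--antiskyrmion structure seen in \cite{SMPK}. It also shows that the two partners are very unequal: the skyrmion keeps its static shape, while the antiskyrmion shrinks.

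\begin{proof}[Proof of Theorem \ref{th-prop}]
Part i) follows from (\ref{ineq-v}) and Lemma \ref{lem-reg}. For part ii), we take $m^\pm$ from the proof of Lemma \ref{lem-disp}. The first estimate is (\ref{ineq-cut}). From (\ref{ineq-pair}) and $\cE(m) < E_\infty$, we get
\[
\cE(m^+) \leq \sigma + C/p, \qquad \cE(m^-) \leq 4\pi + C/p, \qquad \cU(m^-) \leq C/p .
\]
The bounds on $m^-$ now follow from (\ref{ineq-coer}) and $|\cD| \leq 4\kappa \sqrt{\cX \cU}$. The last assertion is Lemma \ref{lem-sk}.
\end{proof}

\section{Outlook}
\label{sec-out}

Several questions are not answered by our results. We expect that $S = (p_*,\infty)$ in the whole range (H), but we have proved this only for $\kappa \leq \kappa_0$. We also expect that no moving ground state is at rest, so that the exceptional set in Theorem \ref{th-ex} iv) is unnecessary, and we do not know whether every speed in $(0,2)$ occurs. Our waves have energy below $8\pi$, and we make no claim about the skyrmionium branch of \cite{KP}, or about the range $1/3 < \kappa < 2/\pi$ at zero field, in which skyrmions still exist \cite{DMSS}. Finally, Theorem \ref{th-stab} holds for as long as the solution exists. It does not assert global existence.

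\appendix

\section{Horizontal Slices and the Momentum}

\subsection{Cutting a Map along a Curve}

Let $\Gamma$ be a horizontal line or a circle of radius at least $2$. Suppose that the trace $\gamma$ of $m \in \cM$ on $\Gamma$ satisfies
\[
\delta := \|\gamma - e\|_{H^1(\Gamma)}^2 < \infty, \qquad \gamma_3 \geq 0 .
\]
The second condition is automatic if $\delta$ is small. Put $\gamma^t = \Pi((1-t)\gamma + te)$. We keep $m$ on one side of $\Gamma$. On the other side we use $\gamma^t$ at distance $t \leq 1$ from $\Gamma$, and $e$ further away. This yields two maps in $\cM$. We write $m^-$ for the one that agrees with $m$ below or inside $\Gamma$, and $m^+$ for the other.

In each transition layer, the squared $H^1$-distance to $e$ is at most $C\delta$. The function $g = q(m^+) + q(m^-) - q(m)$ is supported in the two layers, and
\begin{equation} \label{ineq-cut}
\|m^+ + m^- - m - e\|_{H^1}^2 + |\cE(m^+) + \cE(m^-) - \cE(m)| + \|g\|_1 \leq C \delta .
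\end{equation}
The two layers carry the same values with opposite orientations. So $\int g = 0$ and $\cQ(m^+) + \cQ(m^-) = \cQ(m)$.

Now let $\Gamma = \{x_2 = y\}$, and suppose that $\gamma_3 \geq 1 - \eta$ with $0 < \eta \leq 1$. Away from $-e$, the area form of $\Sp$ is the differential of $(m_1 \dd m_2 - m_2 \dd m_1)/(1+m_3)$. Stokes' theorem in the layer of $m^-$ gives
\begin{equation} \label{eq-slice}
a_m(y) = \tilde a_m(y) + 4\pi k, \qquad \tilde a_m(y) := \int_\R \frac{m_2 \partial_1 m_1 - m_1 \partial_1 m_2}{1+m_3}(x_1,y) \dd x_1, \qquad k = \cQ(m^-).
\end{equation}
Moreover,
\begin{equation} \label{ineq-atilde}
|\tilde a_m(y)| \leq \varepsilon_m(y)/(2-\eta).
\end{equation}
The layers take values in the cap $\{m_3 \geq 1-\eta\}$, whose complement has area $2\pi(2-\eta)$. We apply (\ref{eq-degree}) to $m^-$ and $m^+$, with functions $0 \leq f \leq 1$ that vanish on the cap. If $\cQ(m) = 0$, this shows that each side of $\Gamma$ contributes at least $2\pi(2-\eta)|k|$ to $\|q(m)\|_1$. Hence
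\begin{equation} \label{eq-kzero}
m \in \cM_0 \quad \mbox{and} \quad \|q(m)\|_1 < 4\pi(2-\eta) \qquad \Longrightarrow \qquad a_m(y) = \tilde a_m(y).
\end{equation}

\subsection{Proof of Lemma \ref{lem-P}}

For almost every $y$, the trace of $m - e$ on $\{x_2 = y\}$ lies in $H^1(\R)$, and
\[
\sup_{x_1} (1 - m_3) \leq \frac12 \int_\R |\partial_1 m_3| \dd x_1 \leq \frac12 \varepsilon_m(y).
\]
If $\varepsilon_m(y) \leq 2$, then (\ref{ineq-dist}) follows from (\ref{eq-slice}) and (\ref{ineq-atilde}) with $\eta = 1$. Otherwise it is trivial. The integrability claims follow, since $a_m(-\infty) = 0$ and $a_m(+\infty) = 4\pi \cQ(m)$.

If $m_n \to m$ in $\cM_0$, then $a_{m_n} \to a_m$ uniformly and $\varepsilon_{m_n} \to \varepsilon_m$ in $L^1(\R)$. For large $|y|$ and $n$, we have $|a_{m_n}(y)| \leq 2\pi$, and therefore $|a_{m_n}(y)| \leq \pi \varepsilon_{m_n}(y)$. So $\cP(m_n) \to \cP(m)$.

For smooth maps,
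\[
\partial_s q(m^s) = \partial_1 \big[ m^s \cdot (\partial_s m^s \times \partial_2 m^s) \big] + \partial_2 \big[ \partial_s m^s \cdot (m^s \times \partial_1 m^s) \big].
\]
Integrated over $0 \leq s \leq 1$, this identity extends to $m \in \cM_0$ and $\xi \in H^1$ by mollification. Here we use that the modulus of the mollified $m$ tends to $1$ uniformly, by Poincar\'e's inequality. Both brackets are in $L^1(\R^2)$. Integrating over $\{x_2 < y\}$ and then over $y$, we obtain (\ref{eq-dP}). \hfill $\qed$

\subsection{Proof of Lemma \ref{lem-van}}

Since $\cD(m_n) \to 0$, we have $\limsup \|q(m_n)\|_1 \leq \limsup \cX(m_n) < 8\pi$. Fix $\eta > 0$ so small that (\ref{eq-kzero}) applies for large $n$. Let $J_n$ be the set of $y$ for which $1 - m_{n,3}(\cdot,y)$ exceeds $\eta$ somewhere. On $\R$ we have $\|u\|_\infty^2 \leq \|u\|_2 \|\partial_1 u\|_2$. Hence
\[
\eta^2 |J_n| \leq \|1 - m_{n,3}\|_2 \|\partial_1 m_n\|_2 = \tfrac12 \|m_n - e\|_4^2\, \|\partial_1 m_n\|_2 \to 0 .
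\]
On $J_n$ we use $|a_{m_n}| \leq 8\pi$. Off $J_n$ we use (\ref{eq-kzero}) and (\ref{ineq-atilde}). This gives
\[
(2-\eta) |\cP(m_n)| \leq \cX(m_n) + \cU(m_n) + o(1) = \cE(m_n) + o(1),
\]
and we let $\eta \to 0$. \hfill $\qed$

\subsection{Proof of Lemma \ref{lem-aniso}}

In this proof, constants depend only on $c_1$. Note that $\kappa < 1$ by (H). Let $N(y) = \int_\R |m-e|^2(x_1,y) \dd x_1$. By Lemma \ref{lem-low},
\[
\sup_y N \leq \|m-e\|_2 \|\partial_2 m\|_2 \leq C \sqrt{\cE \cY}, \qquad \|q\|_1 \leq \|\partial_1 m\|_2 \|\partial_2 m\|_2 \leq C \sqrt{\cE \cY}.
\]
For small $c_0$ we thus have $N \leq 1/20$ and $|a_m| \leq \|q\|_1 \leq 1$. Also $\int_\R N^3 \dd y \leq C \cE^2 \cY$. We claim that, for almost every $y$,
\begin{equation} \label{ineq-line}
I(y) := \int_\R \Big( \tfrac12 |\partial_1 m|^2 + V - 2\kappa\, m_1 \partial_1 m_3 \Big) \dd x_1 - 2 a_m(y) \geq 4 \int_\R |m_\perp|^4 \dd x_1 - C N(y)^3 .
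\end{equation}
In the proof of this claim, norms refer to the line $x_2 = y$.

Suppose that $m_3 < 1/2$ somewhere on the line. Then $1 \leq \|m - e\|_\infty^2 \leq \sqrt{N}\, \|\partial_1 m\|_2$, and so
\[
I \geq \tfrac14 \|\partial_1 m\|_2^2 - 4N - 2 \geq \frac{1}{4N} - 4N - 2 \geq 4N \geq 4 \|m_\perp\|_4^4 .
\]

Suppose that $m_3 \geq 1/2$ on the whole line. Then $a_m = \tilde a_m$ by (\ref{eq-kzero}). Put $\psi = m_1 + i m_2$ and $g = \partial_1 \psi + i \psi$. We have
\[
-2 \tilde a_m = \int_\R \Big( 1 + \frac{|\psi|^2}{(1+m_3)^2} \Big) \IM (\bar\psi\, \partial_1 \psi) \dd x_1, \qquad \tfrac12 |g|^2 = \tfrac12 |\partial_1 \psi|^2 + \tfrac12 |\psi|^2 + \IM(\bar\psi\, \partial_1 \psi).
\]
Moreover, $|\IM (\bar\psi\, \partial_1 \psi)| \leq |\psi| |g| + |\psi|^2$. From $m_3 \partial_1 m_3 = -\RE(\bar\psi g)$ we get $|\partial_1 m_3| \leq 2 |\psi| |g|$. Therefore
\[
I \geq \tfrac12 \|g\|_2^2 - \int_\R \big( 5 |\psi|^2 |g| + |\psi|^4 \big) \dd x_1 \geq \tfrac14 \|g\|_2^2 - 26 \|\psi\|_4^4 .
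\]
Since $\partial_1 |\psi|^2 = 2 \RE(\bar\psi g)$, we have $\|\psi\|_\infty^2 \leq \sqrt N \|g\|_2$ and hence $\|\psi\|_4^4 \leq N^{3/2} \|g\|_2$. It follows that
\[
I - 4\|\psi\|_4^4 \geq \tfrac14 \|g\|_2^2 - 30 N^{3/2} \|g\|_2 \geq -900 N^3 ,
\]
which proves (\ref{ineq-line}).

Integrating (\ref{ineq-line}) over $y$, and returning to norms on $\R^2$, we obtain
\[
\cE - \cY - \cD_2 - 2\cP \geq 4 \|m_\perp\|_4^4 - C_0 \cE^2 \cY .
\]
Finally, $|\cD_2| \leq 2 \|m_\perp\|_4^2 \sqrt{2\cY} \leq 3 \|m_\perp\|_4^4 + \frac23 \cY$, and (\ref{ineq-aniso}) follows. \hfill $\qed$

\section{Proof of Lemma \ref{lem-split}}

We use the following result \cite[Theorem E.1]{BCL}. Let $u_n : \R^2 \to \Sp$ have gradients bounded in $L^2$ and converge to $u$ almost everywhere. Then, along a subsequence and in the sense of measures,
\begin{equation} \label{eq-BCL}
q(u_n) \rightharpoonup q(u) + 4\pi \sum_j d_j \delta_{x_j}
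\end{equation}
with finitely many distinct points $x_j$ and nonzero integers $d_j$. Since $|q| \leq \frac12 |\nabla u_n|^2$, every weak limit of the measures $\frac12 |\nabla u_n|^2$ has mass at least $4\pi |d_j|$ at $x_j$. It also dominates $\frac12 |\nabla u|^2$. Hence
\begin{equation} \label{ineq-BCL}
\liminf_{n \to \infty} \cX(u_n) \geq \cX(u) + 4\pi \sum_j |d_j| .
\end{equation}

We may assume that $\mu_n := (|\nabla m_n|^2 + |m_n - e|^2) \dd x$ converges weakly to a finite measure $\mu$. Let $A_R = \{R \leq |x| \leq R+1\}$. Since $\sum_{R \in \mathbb{N}} \mu(A_R) < \infty$, there are integers $R_n \to \infty$ with $R_n\, \mu(A_{R_n}) \to 0$. Passing to a subsequence of $(m_n)$, we can arrange that
\[
R_n\, \mu_n(A_{R_n}) \to 0, \qquad \mu_n(\{|x| \leq R_n + 1\}) \leq \mu(\R^2) + o(1).
\]
We cut $m_n$ along a circle in $A_{R_n}$ on which $\delta_n \leq \mu_n(A_{R_n})$, and we put $u_n = m_n^-$ and $r_n = m_n^+$. We may assume that their degrees do not depend on $n$.

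By the choice of $R_n$, the measures $(|\nabla u_n|^2 + |u_n - e|^2) \dd x$ are tight. So $u_n - e \to m - e$ strongly in $L^2$ and weakly in $H^1$, which implies $\cD(u_n) \to \cD(m)$ and $\cU(u_n) \to \cU(m)$. Tightness and (\ref{eq-BCL}) give $\cQ(u_n) = \cQ(m) + \sum_j d_j$. Now (\ref{eq-split}) follows from (\ref{ineq-cut}) and (\ref{ineq-BCL}).

Suppose that there are no $d_j$ and that $\cQ(m) = k' = 0$. With $g_n$ as in (\ref{ineq-cut}),
\[
|\cP(u_n) + \cP(r_n) - \cP(m_n)| = \Big| \int x_2\, g_n \Big| \leq C R_n \delta_n \to 0 .
\]
By (\ref{eq-BCL}) and tightness, $a_{u_n}(y) \to a_m(y)$ boundedly for all but countably many $y$. For large $|y|$, uniformly in $n$, we have $|a_{u_n}(y)| \leq 2\pi$, and hence $|a_{u_n}(y)| \leq \pi \varepsilon_{u_n}(y)$ by (\ref{ineq-dist}). The functions $\varepsilon_{u_n}$ are tight. Therefore $\cP(u_n) \to \cP(m)$.

Finally, if $\cE(m_n) \to \cE(m)$, then $\cE(r_n) \to 0$ and $\cX(u_n) \to \cX(m)$. So $r_n \to e$ and $u_n \to m$ in $\cM$, and (\ref{ineq-cut}) gives $m_n \to m$. \hfill $\qed$

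\section{Regularity, Decay, and Static Solutions}

\begin{lemma} \label{lem-reg}
Let $m \in \cM$ be a weak solution of (\ref{eq-TW}) with $|v| < 2$. Then $m$ is real analytic, and $m - e$ decays exponentially together with all its derivatives.
\end{lemma}

\begin{proof}
Equation (\ref{eq-TW}) has the form
\[
-\Delta m = |\nabla m|^2 m + f(m, \nabla m),
\]
where $f$ is a polynomial, affine in $\nabla m$, with $|f| \leq C(|\nabla m| + |m-e|)$. We can write $|\nabla m|^2 m = A \cdot \nabla m$ with the antisymmetric matrix $A_{ij} = m_i \nabla m_j - m_j \nabla m_i \in L^2$.

We use \cite[Theorem 1.1]{ST}. It states that an $H^1$-solution of $-\Delta u = A \cdot \nabla u + f$ on the unit disc, with antisymmetric $A \in L^2$ and $f \in L^r$, $1 < r < 2$, lies in $W^{2,r}_{\mathrm{loc}}$. If $\|A\|_2$ is small, its local $W^{2,r}$-norm is at most $C(\|f\|_r + \|u\|_1)$. Taking $u = m - e$ and $r = 3/2$, we get $\nabla m \in L^6_{\mathrm{loc}}$. The usual bootstrap shows that $m$ is smooth, and that for large $|x|$ and every $k$,
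\begin{equation} \label{ineq-loc}
|\nabla^k (m - e)(x)| \leq C_k \|m - e\|_{H^1(B_1(x))} .
\end{equation}
Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.

By (\ref{ineq-loc}), $m - e$ and $\nabla m$ tend to zero at infinity. The first two components of (\ref{eq-TW}) then show that $\psi = m_1 + i m_2$ satisfies
\[
|(-\Delta + 1 - i v \partial_1) \psi| \leq o(1) (|\psi| + |\nabla \psi|) \qquad \mbox{as $|x| \to \infty$.}
\]
The symbol of this operator is at least $(1 - |v|/2)(1 + |k|^2)$. We test with $\phi^2 \bar\psi$, where $\phi = \chi\, e^{\delta \min\{|x|, R\}}$ and $\chi$ cuts off a large fixed disc. For small $\delta > 0$, this gives $\|\phi \psi\|_{H^1} \leq C$ uniformly in $R$. Hence $e^{\delta |x|} \psi \in H^1$, and (\ref{ineq-loc}) yields the pointwise decay.
\end{proof}

\begin{lemma} \label{lem-count}
The solutions $m \in \cM$ of (\ref{eq-TW}) with $v = 0$ have only countably many different energies.
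\end{lemma}

\begin{proof}
We argue as in the proof of the {\L}ojasiewicz--Simon inequality \cite{Simon}. Let $m$ be such a solution. By Lemma \ref{lem-reg}, $m - e \in H^k$ for all $k$. Denote by $\mathcal{T}^k$ the space of $H^k$ vector fields tangent to $\Sp$ along $m$. The map $\xi \mapsto \Pi(m + \xi)$ takes a small ball in $\mathcal{T}^2$ onto an $H^2$-neighbourhood of $m$ in $\cM$.

Since $H^2(\R^2)$ is an algebra, the $L^2$-gradient of $\xi \mapsto \cE(\Pi(m+\xi))$ is a real analytic map from this ball to $\mathcal{T}^0$. Its derivative at $0$ is a symmetric operator. It differs from $\nabla^* \nabla + 1$, where $\nabla$ is the covariant derivative along $m$, by a first order operator whose coefficients tend to zero at infinity. It is therefore Fredholm of index zero.

By Lyapunov--Schmidt reduction, the critical points near $0$ correspond to those of a real analytic function of finitely many variables, with the same critical values. By {\L}ojasiewicz's gradient inequality, such a function is constant on its critical set near a given critical point. Thus $\cE$ is locally constant on the set of static solutions in the $H^2$-topology. This set is a separable metric space, so $\cE$ takes countably many values on it.
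\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS}
B.~Barton-Singer, C.~Ross, and B.~J. Schroers.
\newblock Magnetic skyrmions at critical coupling.
\newblock {\em Comm. Math. Phys.}, 375:2259--2280, 2020.

\bibitem{BMS}
A.~Bernand-Mantel, C.~B. Muratov, and T.~M. Simon.
\newblock A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm 1$ harmonic maps from $\R^2$ to $\Sp$.
\newblock {\em Arch. Ration. Mech. Anal.}, 239:219--299, 2021.

\bibitem{BGS}
F.~B\'ethuel, P.~Gravejat, and J.-C. Saut.
\newblock Travelling waves for the Gross--Pitaevskii equation II.
\newblock {\em Comm. Math. Phys.}, 285:567--651, 2009.

\bibitem{BC}
H.~Brezis and J.-M. Coron.
\newblock Large solutions for harmonic maps in two dimensions.
\newblock {\em Comm. Math. Phys.}, 92:203--215, 1983.

\bibitem{BCL}
H.~Brezis, J.-M. Coron, and E.~H. Lieb.
\newblock Harmonic maps with defects.
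\newblock {\em Comm. Math. Phys.}, 107:649--705, 1986.

\bibitem{CL}
T.~Cazenave and P.-L. Lions.
\newblock Orbital stability of standing waves for some nonlinear Schr\"odinger equations.
\newblock {\em Comm. Math. Phys.}, 85:549--561, 1982.

\bibitem{CM}
D.~Chiron and M.~Mari\c{s}.
\newblock Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity.
\newblock {\em Arch. Ration. Mech. Anal.}, 226:143--242, 2017.

\bibitem{Cooper}
N.~R. Cooper.
\newblock Solitary waves of planar ferromagnets and the breakdown of the spin-polarized quantum Hall effect.
\newblock {\em Phys. Rev. Lett.}, 80:4554--4557, 1998.

\bibitem{DMSS}
G.~Di~Fratta, C.~B. Muratov, T.~M. Simon, and V.~V. Slastikov.
\newblock Uniqueness and radial symmetry of magnetic skyrmions.
\newblock arXiv:2611.02141, 2026.

\bibitem{DM}
L.~D\"oring and C.~Melcher.
\newblock Compactness results for static and dynamic chiral skyrmions near the conformal limit.
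\newblock {\em Calc. Var. Partial Differential Equations}, 56:60, 2017.

\bibitem{JLW}
R.~Juneman, Z.~Li, and J.~Wei.
\newblock Finite-energy travelling waves for the easy-plane Landau--Lifshitz equation.
\newblock arXiv:2610.41470, 2026.

\bibitem{KP}
S.~Komineas and N.~Papanicolaou.
\newblock Skyrmion dynamics in chiral ferromagnets.
\newblock {\em Phys. Rev. B}, 92:064412, 2015.

\bibitem{Li}
X.~Li.
\newblock Global minimality and local stability of chiral skyrmions.
\newblock arXiv:2611.35580, 2026.

\bibitem{LM}
X.~Li and C.~Melcher.
\newblock Stability of axisymmetric chiral skyrmions.
\newblock {\em J. Funct. Anal.}, 275:2817--2844, 2018.

\bibitem{LW}
F.~Lin and J.~Wei.
\newblock Traveling wave solutions of the Schr\"odinger map equation.
\newblock {\em Comm. Pure Appl. Math.}, 63:1585--1621, 2010.

\bibitem{Lions}
P.-L. Lions.
\newblock The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2.
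\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 1:109--145 and 223--283, 1984.

\bibitem{Melcher}
C.~Melcher.
\newblock Chiral skyrmions in the plane.
\newblock {\em Proc. R. Soc. A}, 470:20140394, 2014.

\bibitem{Morrey}
C.~B. Morrey.
\newblock On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I.
\newblock {\em Amer. J. Math.}, 80:198--218, 1958.

\bibitem{MSS}
C.~B. Muratov, T.~M. Simon, and V.~V. Slastikov.
\newblock Existence of higher degree minimizers in the magnetic skyrmion problem.
\newblock arXiv:2409.07205, 2024.

\bibitem{PT}
N.~Papanicolaou and T.~N. Tomaras.
\newblock Dynamics of magnetic vortices.
\newblock {\em Nuclear Phys. B}, 360:425--462, 1991.

\bibitem{SU}
R.~Schoen and K.~Uhlenbeck.
\newblock Boundary regularity and the Dirichlet problem for harmonic maps.
\newblock {\em J. Differential Geom.}, 18:253--268, 1983.

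\bibitem{ST}
B.~Sharp and P.~Topping.
\newblock Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness.
\newblock {\em Trans. Amer. Math. Soc.}, 365:2317--2339, 2013.

\bibitem{Simon}
L.~Simon.
\newblock Asymptotics for a class of non-linear evolution equations, with applications to geometric problems.
\newblock {\em Ann. of Math.}, 118:525--571, 1983.

\bibitem{SMPK}
N.~Sisodia, P.~K. Muduli, N.~Papanicolaou, and S.~Komineas.
\newblock Skyrmion-antiskyrmion droplets in a chiral ferromagnet.
\newblock arXiv:2009.00890, 2020.

\end{thebibliography}

\end{document}
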